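\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Global self-organization of single-pulse parametric frequency combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Kerr frequency comb can self-organize into a single modelocked pulse from almost every initial field. The result holds for the full Lugiato-Lefever equation (LLE), with no frozen amplitudes, no discarded four-wave-mixing terms and no restriction on the size of the initial field. The setting is a ring with normal dispersion and a red-shifted pump resonance, operated near the onset of bistability. The final pulse is unique up to rotation, and its spectrum is found in closed form to leading order. The comb phases lock to a straight line, with steps of $\pi$ at the spectral nulls, and are offset from the pump phase by $\pi/3$. For a noise seed, anti-symmetrization of the phases is completed before synchronization begins. No chaotic stage is needed.
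\end{abstract}

\maketitle

Identical oscillators with the all-to-all Kuramoto coupling $\dot\phi_p=\kappa\sum_m\sin(\phi_m-\phi_p)$, $\kappa>0$, synchronize from almost every initial condition \cite{Kuramoto,Strogatz}. This is much more than the stability of the synchronized state, and it is what makes the order self-organized. The explanation has two parts. The motion descends a potential, and every equilibrium other than the synchronized one has an unstable direction \cite{Ling}. The exceptional initial conditions therefore have measure zero.

In optics, Wen \emph{et al.} \cite{Wen} proposed that modelocking in parametric combs is a process of the same kind. Starting from the Lugiato-Lefever equation (LLE) \cite{LL}, they froze the mode amplitudes and kept the four-wave-mixing (FWM) terms with the most pump photons. In simulations their phase equations first anti-symmetrize and then synchronize, leaving a pump phase offset that they argued lies between $0$ and $\pi/2$. Taheri \emph{et al.} \cite{Taheri} obtained a ternary phase model for a prescribed power spectrum, established linear stability of its locked state for a flat spectrum, and observed numerically that random phases converge to it. DeTal \emph{et al.} \cite{DeTal} studied that model with disorder. Freezing the amplitudes matters: when they are released, a soliton with scrambled phases can re-form as several pulses \cite{Taheri}. For the LLE itself, rigorous work on pulses gives existence and stability against small perturbations (see \cite{Stan,Bengel} and references therein). Experiments and simulations show that shifting the pumped resonance produces pulses spontaneously \cite{Lobanov,Xue,Yu1,Yu2}, and this self-starting has recently been mapped numerically \cite{Courtright}. To our knowledge, convergence to a modelocked pulse from generic initial fields has not been proved for a continuously pumped LLE with fixed parameters.

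In this Letter, we give such a proof for the pump-shifted LLE with normal dispersion. An exact dissipation identity brings every solution close to the continuous-wave (CW) state. There the dynamics follow a Kuramoto-like gradient flow, with a controlled error, in which amplitudes and phases evolve together. This flow has only one stable state, a single pulse, and we show that the LLE inherits this property for all time. In this regime, synchronization, the pump phase offset and the two-stage ordering proposed in \cite{Wen} all become theorems about the full field equation. Bright solitons in anomalous dispersion, the case simulated in \cite{Wen,Taheri}, are not covered.

The intracavity field $\psi(x,t)=\sum_p\psi_p(t)e^{ipx}$ obeys \cite{Lobanov,Yu1}
\begin{equation}
\partial_t\psi=-(1+i\alpha)\psi-id\,\partial_x^2\psi+i|\psi|^2\psi+i\Xi\av{\psi}+F .
\label{lle}
\end{equation}
Here $x$ is the angle around the ring, $\av{\cdot}$ is the average over $x$, $\alpha$ is the detuning, $d>0$ is the normal dispersion, and $F$ is the pump. The red shift $\Xi>0$ of the pumped resonance is fixed but may be arbitrarily small. The phase space is $H^1$, the $2\pi$-periodic fields with finite norm $\|\psi\|^2=\av{|\psi|^2+|\psi_x|^2}$. This norm controls products, so Eq.~(\ref{lle}) is locally well posed.

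Without the shift, bistability sets in at $\alpha=\sqrt3$ and intensity $I_*=2/\sqrt3$. We measure the distance from this point by a small parameter $\eps$ and set
\begin{equation}
\alpha=\sqrt3+I_*\eps^2,\quad d=I_*D\eps^2,\quad
F=[1+i(\alpha-\Xi-I)]\psi_{\rm cw},\quad
\psi_{\rm cw}=\sqrt{I_*}\,(1+\eps m e^{i\pi/3}),
\label{par}
\end{equation}
where $I=|\psi_{\rm cw}|^2$. Then $\psi_{\rm cw}$ is a CW solution, $D$ sets the dispersion, and $m$ sets the pump power. The phase of $F$ is only a choice of reference. Any field can be written uniquely as
\begin{equation}
\psi=\sqrt{I_*}\,\big[1+\eps\,(u\,e^{i\pi/3}+w\,e^{-i\pi/3})\big],
\label{uw}
\end{equation}
with $u$ and $w$ real functions. We write $\ell=\ln(1/\eps)$, and $C$ denotes constants independent of $\eps$. As $\eps\to0$, the CW state is modulationally unstable when $D<1-3m^2$ and stable when $D>1-3m^2$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\Xi>0$, $D>0$ and $m$ with $D<1-3m^2$. For all sufficiently small $\eps$ the following hold.}

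(i) \emph{Equation (\ref{lle}) has an even stationary solution $\psi_*$ such that, for an open dense set of initial fields in $H^1$, $\psi(x,t)$ converges exponentially to $\psi_*(x-x_0)$ for some $x_0$. The remaining initial fields have probability zero under every Gaussian measure with full support in $H^1$.}

(ii) \emph{In $H^1$, $\psi_*=\sqrt{I_*}\,[1+\eps e^{i\pi/3}U_*+O(\eps^2\ell^2)]$, where}
\begin{equation}
U_*(x)=m+2\sqrt{2D}\,\sum_{p\ge1}\frac{\sin(p\theta/2)}{\sinh p\tau}\cos px
\label{pulse}
\end{equation}
\emph{has one maximum and one minimum per round trip. The pair $(\theta,\tau)$ is the unique solution of Eq.~(\ref{ZW}) below.}

(iii) \emph{If $\|\psi(0)-\psi_{\rm cw}\|\le R\eps$ with $R$ fixed, then for $p\ne0$ and $0\le t\le\eps^{-2}$,}
\begin{equation}
\psi_p(t)=\eps\sqrt{I_*}\,e^{i\pi/3}\Big[u_p(0)+O\Big(\frac1{1+t}+\eps\ell^2+p^2\eps^2t\Big)\Big],
\label{stage}
\end{equation}
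\emph{where $u_p$ are the Fourier coefficients of $u$.}

\emph{If instead $D>1-3m^2$ and $m^2\le1/5$, then for small $\eps$ every solution converges to $\psi_{\rm cw}$.}
\medskip

We first show that initial fields of any size are brought near the CW state. Combinations of the Hamiltonian and the power are a standard tool for damped driven Schr\"odinger equations \cite{Ghidaglia}. Here one particular combination has a dissipation that is a sum of squares, up to a term proportional to $\alpha^2-3$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For small $\eps$, every solution exists for all $t\ge0$ and satisfies $\|\psi-\psi_{\rm cw}\|\le C\eps$ at some time, with $C$ independent of the solution.}

\noindent\emph{Proof.} Put $\psi=\psi_{\rm cw}(1+V)$, $V=X+iY$, $S=|V|^2$ and $\varrho=2X+S$. Then $V_t=-V+iG$, where
\[
G=-dV_{xx}+(I-\alpha)V+I\varrho(1+V)+\Xi\av V
\]
is the variational derivative with respect to $\bar V$ of
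\[
H=\av{d|V_x|^2+(I-\alpha)S+\tfrac12I\varrho^2}+\Xi|\av V|^2 .
\]
Hence $dH/dt=-2\,{\rm Re}\av{\bar VG}$ and $d\av S/dt=-2\av S+2I\av{\varrho Y}$. The functional $\mathcal L=H+\alpha\av S$ is nonnegative and controls $\|V\|^2$. It obeys
\[
-\tfrac12\,d\mathcal L/dt=d\av{|V_x|^2}+\Xi|\av V|^2+I\av{S+\varrho(X+S)-\alpha\varrho Y}.
\]
Since $X=(\varrho-S)/2$, we have $X^2+\varrho(X+S)=\frac34\varrho^2+\frac14S^2$. Therefore
\begin{equation}
-\frac12\frac{d\mathcal L}{dt}=d\av{|V_x|^2}+\Xi|\av V|^2
+I\Big\langle\Big(Y-\frac{\alpha\varrho}2\Big)^2+\frac{S^2}4-\frac{\alpha^2-3}4\varrho^2\Big\rangle .
\label{lyap}
\end{equation}
The time-integrated identity extends from smooth data to $H^1$ by continuous dependence. Using $0<\alpha^2-3\le5\eps^2$ and $\varrho^2\le8S+2S^2$, we find
\[
d\mathcal L/dt\le-2d\av{|V_x|^2}-\tfrac14I\av{S^2}+C\eps^4 .
\]
This gives global existence. Since $\mathcal L$ cannot become negative, there is a time at which $2d\av{|V_x|^2}+\frac14I\av{S^2}\le2C\eps^4$. As $d=I_*D\eps^2$, this bounds $\|V\|$ by a multiple of $\eps$. $\square$
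\medskip

Next we derive the equation that governs the phases. In the coordinates $z=(u,w)$, multiplication by $i$ is the matrix $\mathsf M/\sqrt3$, with $\mathsf M=\left(\begin{smallmatrix}-1&2\\-2&1\end{smallmatrix}\right)$. Also $|\psi|^2/I_*=1+\eps(u+w)+\eps^2s$, with $s=u^2-uw+w^2$. The CW state is $z_{\rm cw}=(m,0)$. Substitution turns Eq.~(\ref{lle}) exactly into
\begin{equation}
z_t=\mathcal A(z-z_{\rm cw})+\mathcal N(z)-\mathcal N(z_{\rm cw}),\qquad
\mathcal N(z)=2\eps\,(w^2,-u^2)+\tfrac23\eps^2(s-1)\mathsf Mz .
\label{exact}
\end{equation}
The operator $\mathcal A$ acts on mode $p$ as $\diag(0,-2)+\sigma_p\mathsf M$, where $\sigma_p=\frac23\eps^2Dp^2$ for $p\ne0$ and $\sigma_0=\Xi/\sqrt3$. Thus $w$ is strongly damped, and the shift also makes the mean of $u$ relax on the cavity time scale. On the slow time $T=\frac23\eps^2t$, the remaining motion will be shown to follow
\begin{equation}
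U_T=DU_{xx}+U-U^3-\av{U-U^3},\qquad U(0)=m+u(0)-\av{u(0)} .
\label{ac}
\end{equation}
This is the mass-conserving Allen-Cahn equation \cite{RS}. Formal reductions to a real order parameter near the onset of bistability are well known \cite{Tlidi,Seidel}. Here the pump shift supplies the constraint $\av U=m$.

To see the Kuramoto structure, write $U=m+\sum_{p\ne0}A_pe^{i(px+\Delta_p)}$ with $A_{-p}=A_p$ and $\Delta_{-p}=-\Delta_p$. Then
\[
A_p\frac{d\Delta_p}{dT}=-3m\sum_lA_lA_{p-l}\sin(\Delta_l+\Delta_{p-l}-\Delta_p)
-\sum_{j,l}A_jA_lA_{p-j-l}\sin(\Delta_j+\Delta_l+\Delta_{p-j-l}-\Delta_p),
\]
where all mode indices are nonzero. The first sum has the ternary form of \cite{Taheri}. The second is of the same order, and the $A_p$ evolve on the same time scale as the phases. Together, amplitudes and phases descend the potential
\[
E(U)=\av{\tfrac12DU_x^2+\tfrac14(U^2-1)^2},\qquad dE/dT=-\av{U_T^2}.
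\]
In particular, solutions of Eq.~(\ref{ac}) are bounded in $H^1$.

Let $\Phi_\eps$ be the map that advances Eq.~(\ref{exact}) by one unit of $T$, and let $\Phi_0(z(0))=(U(1),0)$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Uniformly for $z(0)$ in a bounded set and $T$ in a bounded interval,}
\begin{equation}
\|z(t)-(U(T),0)\|\le C\big[(1+t)^{-1}+\eps\ell^2\big].
\label{err}
\end{equation}
\emph{On bounded sets, $\Phi_\eps-\Phi_0$ and its first two derivatives are $O(\eps\ell^2)$.}

\noindent\emph{Proof.} On a mode with parameter $\sigma$,
\[
e^{t\mathcal A}=e^{-t}\Big[\cosh\Omega t+\frac{\sinh\Omega t}{\Omega}\,\mathsf B\Big],\qquad
\mathsf B=\begin{pmatrix}1-\sigma&2\sigma\\-2\sigma&\sigma-1\end{pmatrix},\qquad
\Omega^2=(1+\sigma)(1-3\sigma).
\]
For $\sigma\le\frac14$ we have $\frac12(1+\mathsf B/\Omega)=\diag(1,0)+O(\sigma)$ and $0\le1-\sigma-\Omega\le C\sigma^2$. So this matrix differs from $e^{-\sigma t}\diag(1,0)$ by at most $C[(\sigma+\sigma^2t)e^{-\sigma t}+e^{-t}]\le C/(1+t)$. For $\sigma\ge\frac14$ we have ${\rm Re}\,\Omega\le\sqrt5/4$, and $\mathsf B/\Omega$ stays bounded as $\sigma\to\infty$. Both matrices then decay exponentially, uniformly in $\sigma$. Since $\sigma_0$ is a fixed positive number, we obtain in operator norm on $H^1$
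\begin{equation}
\|e^{t\mathcal A}-e^{TD\partial_x^2}\Pi\|\le C/(1+t),\qquad \Pi(u,w)=(u-\av u,0).
\label{semi}
\end{equation}

As long as $\|z\|\le R'$ we have $\|\mathcal N(z)\|\le C\eps$. Duhamel's formula and Eq.~(\ref{semi}) then give
\[
z(t)=z_{\rm cw}+e^{TD\partial_x^2}\Pi z(0)+\int_0^te^{(T-T')D\partial_x^2}\Pi\mathcal N(z(t'))\,dt'+r(t),\qquad
\|r\|\le\frac{C_0}{1+t}+C\eps\ell ,
\]
where $C_0$ does not depend on $R'$. The second component shows that $\|w\|\le\|r\|$. Moreover
\[
\Pi\mathcal N(z)=\tfrac23\eps^2\,\Pi(u-u^3,0)+O(\eps\|w\|^2+\eps^2\|w\|),
\]
and the last term has time integral $O(\eps\ell^2)$ over $t\le C\eps^{-2}$. Thus $u$ solves the integral form of Eq.~(\ref{ac}) up to an error $C_0/(1+t)+C\eps\ell^2$. Gronwall's inequality bounds $\|u-U\|$ by an expression of the same form, because $\eps^2\int dt/(1+t)=O(\eps^2\ell)$. If we take $R'>2C_0+\sup\|U\|+1$, the assumed bound is never reached for small $\eps$. This proves Eq.~(\ref{err}).

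The same argument applies to complex-valued $u$ and $w$ in a small fixed neighborhood of a bounded real set, where solutions of Eq.~(\ref{ac}) remain bounded for $T\le1$. Both maps are holomorphic there, since the nonlinearities are polynomial. Cauchy's estimates give the bounds on the derivatives. $\square$
\medskip

Part (iii) of the theorem follows at once, since Eq.~(\ref{ac}) gives $|U_p(T)-U_p(0)|\le Cp^2T$.

We now identify the states that compete for the field. The steady states of Eq.~(\ref{ac}) solve $DU''+U-U^3=h$, with $h$ constant and $\av U=m$. Their stability is decided by the self-adjoint operator $\tilde L\varphi=L\varphi-\av{L\varphi}$ on functions of zero mean, where $L=D\partial_x^2+1-3U^2$. These are also the steady states of the Cahn-Hilliard equation, whose instability, count and elliptic representation are classical \cite{CGS,GNC,KMY}. We include a proof of the precise facts that we need.

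\medskip
\noindent\textbf{Lemma 3.} \emph{Let $D<1-3m^2$. Up to rotation there are finitely many steady states, and exactly one, $U_*$, has minimal period $2\pi$. At $U_*$, $\tilde L\le0$ and its kernel is spanned by $U_*'$. At every other steady state $\tilde L$ has a positive eigenvalue. If instead $D>1-3m^2$ and $m^2\le1/5$, the only steady state is $U=m$.}

\noindent\emph{Proof.} (a) \emph{Representation.} Let $\wp$ and $\zeta$ be the Weierstrass functions with periods $2\pi$ and $2i\tau$. Put $Q=e^{-2\tau}$ and $\eta=\zeta(\pi)/\pi=\frac1{12}-\frac12\sum_{n\ge1}\csch^2n\tau$. For $0<\theta<2\pi$ define
\begin{align}
Z&=\zeta(\theta)-\eta\theta=\frac12\cot\frac\theta2+2\sum_{n\ge1}\frac{Q^n}{1-Q^n}\sin n\theta ,\label{Z}\\
P&=-Z_\theta=\wp(\theta)+\eta=\frac1{2\tau}+\frac{\pi^2}{4\tau^2}\sum_{l\in\mathbb Z}\csch^2\frac{\pi(\theta+2\pi l)}{2\tau}>0,\label{P}\\
W&=\sum_{n\ge1}\frac{\cos n\theta}{\sinh^2n\tau}=2\sum_{j\ge1}j\,\frac{\cos\theta-Q^j}{\cosh2j\tau-\cos\theta}.\label{W}
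\end{align}
The first two expansions are standard \cite{DLMF}, and the third follows from $\csch^2n\tau=4\sum_jjQ^{nj}$. The functions $\wp$, $P$ and $W$ are symmetric about $\theta=\pi$ and decrease on $(0,\pi]$. Termwise differentiation shows that $Z_\tau=W_\theta$.

Let $U$ have minimal period $2\pi$ and its maximum at $x=0$, and set $v=U/\sqrt{2D}$. Then $v'^2$ is a monic quartic in $v$ with four simple real roots, and $v$ oscillates between the middle two. Hence $v$ is an even elliptic function with periods $2\pi$ and $2i\tau$, and it has simple poles of residues $\pm1$ at $\mp\theta/2+i\tau$, for some $\tau$ and $\theta$. The differential equation forces $v=\xi^{-1}+\xi/(6D)+O(\xi^2)$ at the first pole. It follows that
\[
v(x)=Z(x+\tfrac\theta2-i\tau)-Z(x-\tfrac\theta2-i\tau)-Z(\theta),\qquad \wp(\theta)=\frac1{6D}.
\]
Conversely, for this $v$ the elliptic function $v''-2v^3+6\wp(\theta)v$ has no poles, so every pair $(\theta,\tau)$ with $\wp(\theta)>0$ gives a steady state. Continuing Eq.~(\ref{Z}) gives $Z(x-i\tau)=\frac i2+\sum_n\sin nx/\sinh n\tau$. This yields the Fourier series (\ref{pulse}), with $m=-\sqrt{2D}\,Z$.

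Comparing poles shows that $v^2=\wp(x+\frac\theta2-i\tau)+\wp(x-\frac\theta2-i\tau)+\wp(\theta)$, so $\av{v^2}=\wp(\theta)-2\eta$. Parseval's identity gives $\av{v^2}=Z^2+\frac16-2\eta-W$. Thus $\wp=Z^2-W+\frac16$, and the conditions on $(\theta,\tau)$ become
\begin{equation}
Z=-\frac m{\sqrt{2D}},\qquad W=-\frac{1-3m^2-D}{6D}.
\label{ZW}
\end{equation}
A state with minimal period $2\pi/n$ is described in the same way, with $Dn^2$ in place of $D$.

(b) \emph{Finiteness.} The identity $D\av{U''^2}=\av{(1-3U^2)U'^2}$ implies $Dn^2\le1$. Since $P>0$, fixing $Z$ defines an analytic curve $\theta(Q)$ for $0\le Q<1$. Along it $W$ is analytic, and $W\to-\infty$ as $Q\to1$ because $\wp>-\eta\to\infty$. So $W$ takes each value finitely many times.

(c) \emph{Uniqueness.} Along this curve $dW/d\tau=J/P$, where $J=PW_\tau+W_\theta^2$ is the Jacobian of $(\theta,\tau)\mapsto(-Z,W)$. It suffices to show that $J>0$ wherever $W<0$, since each negative value of $W$ is then taken only once.

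Let a dot denote $d/d\tau$. From $W=Z^2-P+\eta+\frac16$ and $Z_\tau=W_\theta$ we get $W_\tau=2ZW_\theta+W_{\theta\theta}+\dot\eta$, and hence
\[
J=2P^3-P\wp''+\wp'^2+P\dot\eta .
\]
Insert $\wp'^2=4\wp^3-g_2\wp-g_3$, $\wp''=6\wp^2-g_2/2$, and Ramanujan's equations \cite{Ram}, which here read $\dot\eta=g_2/6-2\eta^2$ and $\dot g_2=12g_3-8\eta g_2$. The cubic and quadratic terms in $\wp$ cancel, leaving
\begin{equation}
J=2\dot\eta\,(P_c-P),\qquad P_c=-\frac{\ddot\eta}{4\dot\eta},\qquad
\dot\eta=\sum_{n\ge1}\frac{n\cosh n\tau}{\sinh^3n\tau}>0 .
\end{equation}
The $n$th term of $\dot\eta$ has logarithmic derivative $-g(2n\tau)/\tau$, where $g(b)=b(\cosh b+2)/\sinh b$. This function increases from $g(0)=3$, because the Taylor coefficients of its numerator and denominator have the nondecreasing ratios $3,3,5,7,\dots$. Therefore
\begin{equation}
P_c\ge\frac{g(2\tau)}{4\tau}=\frac{1+4Q+Q^2}{2(1-Q^2)}\ge\frac3{4\tau}.
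\label{Pc}
\end{equation}
By Eq.~(\ref{W}), $W<0$ requires $\cos\theta<Q$. By the symmetry and monotonicity of $P$, it is then enough to prove $P<P_c$ at $\theta=\arccos Q$.

For $Q\le\frac14$, differentiating Eq.~(\ref{Z}) and dropping the negative $n=1$ term gives
\[
P\le\frac1{2(1-Q)}+\frac{2Q^2(2-Q)}{(1-Q^2)(1-Q)^2}.
\]
This is below the first bound in Eq.~(\ref{Pc}) if $4Q(2-Q)<(3+Q)(1-Q)^2$. That inequality holds at $Q=\frac14$, and hence for smaller $Q$.

For $Q\ge\frac14$ we have $\tau\le\ln2$. By concavity, $\theta^2\ge\sin^2\theta=1-e^{-4\tau}\ge1.35\,\tau$. Thus $b=\pi\theta/(2\tau)\ge2.19$, and the $l=0$ term of Eq.~(\ref{P}) is $\theta^{-2}(b/\sinh b)^2\le1/(4\theta^2)<0.19/\tau$. The other terms have $|\theta+2\pi l|\ge3\pi|l|/2$ and total less than $10^{-6}$. Hence $P<0.7/\tau<P_c$.

(d) \emph{Instability.} At $U=m$ the eigenvalues are $1-3m^2-Dp^2$, which is positive for $p=\pm1$. If the minimal period is $2\pi/n$ with $n\ge2$, then $U'$ solves $LU'=0$ and has at least four nodal intervals. Restrict $U'$ to two of them, and combine the two pieces into a nonzero function $\varphi$ of zero mean. The quadratic form of $L$ vanishes on $\varphi$. If $\tilde L\le0$, then $\varphi$ lies in its kernel and is smooth. But $\varphi$ has a corner at the edge of its support, so $\tilde L$ has a positive eigenvalue.

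(e) \emph{Stability.} A minimizer of $E$ with mean $m$ exists, and $\tilde L\le0$ there. By (d) it has minimal period $2\pi$, so by (c) it is $U_*$ up to rotation. An odd element of the kernel solves $L\varphi=0$ with $\varphi(0)=0$, so it is a multiple of $U_*'$.

Suppose $\varphi\ne0$ is an even element, so that $\av\varphi=0$ and $L\varphi=c$ is constant. Since $J\neq0$, $U_*$ depends smoothly on $m$, with $L\partial_mU_*=\partial_mh$ and $\av{\partial_mU_*}=1$. Pairing with $\varphi$ gives $c=0$. Then $LU_*=h-2U_*^3$ gives $\av{\varphi U_*^3}=0$. By Sturm's separation theorem, $\varphi$ has exactly one zero $x_1$ between the consecutive zeros $0$ and $\pi$ of $U_*'$. So $\varphi\,[U_*^3-U_*(x_1)^3]$ has one sign and zero mean, which is impossible.

(f) \emph{Below threshold.} Since $m^2=Z^2/(3\wp)$, the inequality $m^2>\frac15$ is equivalent to $2\wp+5W>\frac56$. Put $\Sigma(Q)=\sum_{n\,\rm odd}nQ^n/(1-Q^n)$. At $\theta=\pi/2$ the series above give $\wp=\frac5{12}+2\Sigma(Q)+8\Sigma(Q^2)$ and $W=-4\Sigma(Q^2)$. Hence $2\wp+5W-\frac56=4[\Sigma(Q)-\Sigma(Q^2)]>0$ there, and by monotonicity $m^2>\frac15$ whenever $\cos\theta\ge0$. So $m^2\le\frac15$ forces $\cos\theta<0$, and then $W<0$ by Eq.~(\ref{W}). By Eq.~(\ref{ZW}), a nonconstant state therefore requires $Dn^2<1-3m^2$. $\square$
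\medskip

Lemma 2 compares the LLE with the gradient flow only for finite $T$, and the LLE itself is neither a gradient flow nor smoothing. The passage to infinite time takes three steps, modeled on the perturbation theory of gradient systems \cite{Henry,Hale}. We identify $U$ with $(U,0)$. The steady states then form finitely many components, each a point or a smooth circle of rotated copies.

\medskip
\noindent\emph{Proof of the theorem. Step 1: every orbit settles near one component.} Equation (\ref{ac}) gives
\[
-\av{U_T(U-m)}=\av{DU_x^2+(U^3-U)(U-m)}\ge E-C,
\]
while $\av{(U-m)^2}\le C(1+E)^{1/2}$. Hence $dE/dT\le-1$ when $E$ is large. For large $R_1$ and $E_0$, the map $\Phi_0$ thus sends the bounded set
\[
\mathcal B=\{z:\ E(m+u-\av u)\le E_0,\ \ \|w\|+|\av u|\le R_1\}
\]
into $\{E\le E_0-1\}$. By Lemma 2, $\Phi_\eps\mathcal B\subset\mathcal B$ for small $\eps$. By Lemmas 1 and 2, we can choose $R_1$ and $E_0$ so that every orbit $z_n=\Phi_\eps^nz$ enters $\mathcal B$. The closure $\mathcal K$ of $\Phi_0\mathcal B$ is compact, by parabolic smoothing, and $\Phi_0\mathcal K\subset\mathcal K$.

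Set $U_n=\Phi_0z_{n-1}\in\mathcal K$. Then $z_n-U_n=o(1)$ as $\eps\to0$, uniformly in $n$, and
\[
E(U_{n+1})\le E(U_n)-\gamma(U_n)+o(1).
\]
Here $\gamma=E-E\circ\Phi_0\ge0$ is continuous on $\mathcal K$ and vanishes only at steady states. Surround the finitely many steady-state energies $E_j$ by windows $|E-E_j|<a$, with $a$ less than a quarter of their smallest separation. For small $\eps$, $E(U_n)$ falls by a fixed amount at each step outside the windows, and it rises by less than $a$ at any step. So the orbit visits some window. After it visits the lowest one it ever reaches, it stays in $(E_j-a,E_j+2a)$, and $\gamma(U_n)\le4a$ from then on.

Given $\delta>0$, a small enough $a$ therefore keeps $z_n$ within $\delta$ of the steady states for all large $n$. For small $\delta$ the orbit cannot jump between components, since $\Phi_0$ is Lipschitz and fixes each steady state.

\smallskip
\noindent\emph{Step 2: the unstable components attract a null set.} Let $\Gamma$ be such a component. At $f\in\Gamma$ the derivative of $\Phi_0$ is $A_f=e^{\tilde L}\Pi$. It is self-adjoint and nonnegative for the equivalent norm
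\[
\|y\|_f^2=\av{\Pi y\cdot(2-\tilde L)\Pi y}+\|y-\Pi y\|^2 .
\]
Let $\mathsf P_f$ project onto its eigenvalues larger than $1$, and let $\mu$ be the smallest of these. Put $q_f(y)=\|\mathsf P_fy\|_f^2-\|y-\mathsf P_fy\|_f^2$ and $\nu=(1+\mu^2)/2>1$. Then
\begin{equation}
q_f(A_fy)\ge\nu\,q_f(y)+(\nu-1)\|y\|_f^2 ,
\label{cone}
\end{equation}
and $A_f$ and $q_f$ are norm-continuous in $f$.

Take a small $\rho$ and $\delta=\rho^2$. Consider two orbits $z_n$ and $z_n'$ that stay within $\delta$ of $\Gamma$ for all $n\ge0$. Let $y_n=z_n'-z_n$, and choose $f_n\in\Gamma$ within $2\delta$ of $z_n$. While $\|y_n\|\le\rho$, Lemma 2 gives $y_{n+1}=[A_{f_n}+O(\rho)+o(1)]y_n$ and $f_{n+1}-f_n=O(\delta)+o(1)$. The last term of Eq.~(\ref{cone}) absorbs these errors, so $q_{f_{n+1}}(y_{n+1})\ge\nu q_{f_n}(y_n)$.

Suppose $\|y_0\|\le\rho$ and $q_{f_0}(y_0)>0$. Then at some step $\rho<\|y_n\|\le C\rho$ and $q_{f_n}(y_n)>0$. But $y_n$ is within $3\delta$ of a chord of $\Gamma$ starting at $f_n$, and $\mathsf P_{f_n}$ annihilates the tangent there. Hence $\|\mathsf P_{f_n}y_n\|\le C\rho^2$ and $q_{f_n}(y_n)<0$, a contradiction. If $\Gamma$ is a point, $\|y_n\|\le2\delta<\rho$ is already a contradiction.

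Let $\mathcal S$ be the closed set of points whose forward orbits stay within $\delta$ of $\Gamma$. We have shown that near each point of $\mathcal S$ there is a nonempty open cone that contains no difference of two nearby points of $\mathcal S$. The map $\Phi_\eps^n$ is $C^1$ on all of $H^1$, and its derivative is invertible because the linearized LLE can be solved backward in time. So each preimage $\Phi_\eps^{-n}\mathcal S$ has the same property, with a narrower cone.

A Gaussian measure with full support has a dense Cameron-Martin space, and its conditional measures on lines in Cameron-Martin directions have no atoms \cite{Bog}. Choose such a direction inside the cone. Locally, each line in that direction meets $\Phi_\eps^{-n}\mathcal S$ at most once, so the local piece has measure zero. Countably many such pieces cover $\bigcup_n\Phi_\eps^{-n}\mathcal S$.

\smallskip
\noindent\emph{Step 3: orbits near the pulse converge.} At $U_*$ the derivative $A$ of $\Phi_0$ is compact. By Lemma 3 it has the simple eigenvalue $1$, with odd eigenvector $k=(U_*',0)$, and the rest of its spectrum lies in $[0,1)$. On even functions $1-A$ is invertible. The contraction principle then gives a locally unique even fixed point $z_*=(U_*,0)+O(\eps\ell^2)$ of $\Phi_\eps$. The flow moves $z_*$ continuously through even fixed points, so $z_*$ is stationary, and therefore smooth. This proves (ii).

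The vector $\partial_xz_*$ is fixed by the derivative of $\Phi_\eps$ at $z_*$, which is $A+o(1)$, and it tends to $k$ in $L^2$. Since $1-A$ is invertible on a complement of $k$, it also tends to $k$ in $H^1$. Thus $z_*(\cdot+b)=z_*+bk+o(1)|b|$ as $b,\eps\to0$.

Choose $N$ and a bounded linear functional $\lambda$ with $\|A^Ny-\lambda(y)k\|\le\|y\|/4$. For $\|y\|$ below a bound independent of $\eps$, and small $\eps$, the point $\Phi_\eps^N(z_*+y)$ lies within $\|y\|/2$ of $z_*(\cdot+\lambda(y))$. By rotation invariance, $\Phi_\eps^N$ halves the distance to the circle of rotated copies of $z_*$. It also moves a point by at most $C$ times that distance. So every orbit in a fixed neighborhood of the circle converges exponentially to one of its points.

Now fix $\delta$ small enough for Steps 2 and 3, and then take $\eps$ small. By Step 1, each initial field either converges to a rotated copy of $\psi_*$ or belongs to one of the null sets of Step 2. The first set is open. It is dense because its complement is null for a measure with full support. This proves (i).

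Finally, if $D>1-3m^2$ and $m^2\le\frac15$, the only component is $z_{\rm cw}$, which is also fixed by $\Phi_\eps$. The spectral radius of $A$ there is below $1$, so Step 3 applies with $\lambda=0$. $\square$
\medskip

The constants in Lemmas 1 and 2 are locally uniform in $(D,m)$, and Steps 1--3 apply to all nearby maps with the same symmetries. Also $\partial|F|^2/\partial I=\Xi^2+2\Xi/\sqrt3+O(\eps)>0$. The theorem therefore covers an open set of detunings, dispersions and pump powers, for each value of the shift.

One consequence is a definite value of the pump phase offset, which has also been studied in few-mode models \cite{Loh,Coillet}. In the final state the pump line has phase $\phi_0=O(\eps)$, and for $p\ne0$
\begin{equation}
\psi_p=\eps\sqrt{2DI_*}\;e^{i(\pi/3-px_0)}\,\frac{\sin(p\theta/2)}{\sinh p\tau}+O(\eps^2\ell^2).
\end{equation}
As $\eps\to0$, the phases $\phi_p=\arg\psi_p$ in the main spectral lobe lie on the line $\phi_0+\pi/3-px_0$. Each null of the envelope adds a step of $\pi$. The offset $\pi/3$ is independent of $\Xi$, $D$ and $m$, and it falls inside the range proposed in \cite{Wen}. Only the slope $x_0$ remembers the initial field. The comb can be made as broad as desired: Eq.~(\ref{ZW}) and $|W|\le\pi^2/(6\tau^2)$ give $\tau^2\le\pi^2D/(1-3m^2-D)$, so the exponential roll-off begins no earlier than $|p|\sim D^{-1/2}$.

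Part (iii) fixes the order of events for a noise seed. Since $u$ is real, $u_{-p}=\bar u_p$. During $1\ll t\ll\eps^{-2}$, for each line with $u_p(0)\ne0$, the phase average $(\phi_p+\phi_{-p})/2-\phi_0$ is already locked at $\pi/3$ modulo $\pi$. The phase difference $(\phi_p-\phi_{-p})/2$ still equals $\arg u_p(0)$ modulo $\pi$. If the seed modes are independent circular Gaussians, these angles are independent and uniform for $p\ge1$. So anti-symmetrization is complete while the phase differences are still random, and synchronization needs a time at least of order $\eps^{-2}$.

Lastly, a chaotic stage was suggested in \cite{Wen} as the means of escaping Turing patterns. In the present regime it is unnecessary. Patterns with two or more rolls are saddles, and an arbitrarily weak Gaussian seed leads to the single pulse with probability one. For $m^2\le\frac15$ the limiting threshold $D=1-3m^2$ is sharp, and it plays the role of the critical coupling in the Kuramoto model.

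The proof has limits. The pulse is a shallow modulation of a strong pump, and we have not estimated how small $\eps$ must be for given $D$, $m$ and $\Xi$. For anomalous dispersion the gradient term in Eq.~(\ref{lyap}) changes sign, so Lemma 1 fails to apply. Whether a comparable global theorem holds for bright solitons remains open.

\end{document}
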